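\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Nat}{{\mathbb N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\bf EVEN-CYCLE-DIFFERENT HAMILTON PATHS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Let $M(n,2\Nat)$ be the largest number of Hamiltonian paths in $K_n$ all of
whose pairwise unions contain an even cycle. K\"orner, Messuti and Simonyi
proved that $M(n,2\Nat)$ is within a quadratic factor of $n!$. We give a
short proof of their bounds in their exact form. It rests on the remark that
when the union of two Hamiltonian paths has no even cycle, one path crosses
each gap between consecutive vertices of the other once or twice, and is
therefore determined by its endpoints. The same remark, combined with a random
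walk, raises the order of the lower bound from $n!/n^{2}$ to $n!/n^{3/2}$.
\end{abstract}
\end{titlepage}

\section{Introduction}

The search for large families of objects that differ pairwise in a prescribed
way goes back to Shannon's work on zero-error capacity \cite{S}. K\"orner and
Malvenuto \cite{KM} carried it over to permutations, and K\"orner, Messuti and
Simonyi \cite{KMS} to Hamiltonian paths, asking that the union of any two
paths contain a cycle of prescribed type. For odd cycles the optimum was
determined in \cite{KMS}, and Kov\'acs and Solt\'esz \cite{KS} showed that it
can be attained with triangles. Even cycles of a fixed length were studied in
\cite{CFK,So,HS,BT}. For even cycles of unrestricted length, the main theorem
of \cite{KMS} provides families of order $n!/n^2$. This is still the bound
quoted in \cite{CFK,HS,BT}, and we know of no proof other than the original
one.

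Nearly all the work in that proof goes into listing the paths whose union with
a given path has no even cycle. One picks a chord of the given path, divides
the other vertices into three parts, excludes four positions for a second
chord, locates the missing edge of the resulting cycle by connectivity
arguments, and then repeats the analysis inside one of the parts.

Here we count crossings instead. By the pigeonhole principle, the second path
crosses each gap of the first at most twice, and the parity of the number of
crossings depends only on its endpoints. This gives one formula for all the
paths in the list, with no classification of chords and no recursion. The
pigeonhole step is a form of the familiar fact, also used in \cite{KMS}, that
three internally disjoint paths with the same ends contain an even cycle. The
greedy choice that turns the list into a lower bound and the two easy upper
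bounds are due to \cite{KMS}; we include them to make the proof complete. The
last section, which is not needed for this proof, improves the lower bound by
a factor of order $\sqrt n$.

\section{Paths and cycles}

Hamiltonian paths are undirected, so $K_n$ has $n!/2$ of them. Throughout,
$n\geq 3$. Two paths are in \emph{conflict} if their union has no even cycle;
in particular, each path is in conflict with itself. Thus $M(n,2\Nat)$ is the
largest size of a family of Hamiltonian paths with no conflict between
distinct members. We call such a family \emph{conflict-free}.

\begin{lemma}\label{ends}
If a Hamiltonian path $H'$ with endpoints $s<t$ is in conflict with
$H=(1,2,\dots,n)$, then
$$H'=(s,s-1,\dots,1,\quad s+1,s+2,\dots,t-1,\quad n,n-1,\dots,t),$$
where the middle block is empty if $t=s+1$.
\end{lemma}

\begin{proof}
For $1\leq i<n$, say that an edge $\{x,y\}$ \emph{crosses gap $i$} if
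$x\leq i<y$. Two such edges $\{x,y\}$ and $\{x',y'\}$, together with the
subpaths of $H$ from $x$ to $x'$ and from $y$ to $y'$, form a cycle of length
$$|x-x'|+|y-y'|+2\equiv (x+y)+(x'+y') \pmod 2 .$$
Among any three edges, two have the same parity of $x+y$. Hence at most two
edges of $H\cup H'$ cross gap $i$, and one of them is $\{i,i+1\}$.

Now walk along $H'$ from $s$ to $t$. The walk visits every vertex, so it
crosses each gap once or twice: once if the gap separates $s$ from $t$, and
twice otherwise. For $i<s$ and for $i\geq t$ it must therefore use the edge
$\{i,i+1\}$. So it begins with $s,s-1,\dots,1$ and ends with $n,n-1,\dots,t$.
For $s\leq i<t$ it crosses gap $i$ only once, and hence visits $i$ before
$i+1$. So the remaining vertices come in increasing order.
\end{proof}

\begin{theorem}[K\"orner, Messuti and Simonyi \cite{KMS}]\label{main}
For odd $n\geq 3$,
$$\frac{n!}{2\left[n-3+\binom{\lceil n/2\rceil+1}{2}\right]}
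\leq M(n,2\Nat)\leq\frac{n!}{2n},$$
and for even $n\geq 6$,
$$\frac{n!}{2\binom{n/2+1}{2}}\leq M(n,2\Nat)\leq\frac{n!}{8}.$$
\end{theorem}

\begin{proof}
Take a conflict-free family that is maximal under inclusion. Each of the
$n!/2$ paths is in conflict with one of its members. For the lower bounds it
is thus enough, by symmetry, to show that at most
$\binom{\lceil n/2\rceil+1}{2}$ paths are in conflict with $H=(1,2,\dots,n)$,
apart from $n-3$ more when $n$ is odd. Let $H'$ be such a path, written as in
Lemma~\ref{ends}.

If $t>s+1$, then $H'$ contains the edge $\{1,s+1\}$. Unless $s=1$, this edge
closes a cycle of length $s+1$ with $H$. So the first block of $H'$ has size
$1$ or even size, and likewise for the last block. Reversing a single vertex
changes nothing, so $H'$ arises from $H$ by reversing the first $2a$ and the
last $2b$ vertices, where $a,b\geq0$ and $a+b<n/2$. There are
$\binom{\lceil n/2\rceil+1}{2}$ such pairs $(a,b)$.

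If $t=s+1$, then $H\cup H'$ is the cycle $(1,2,\dots,n,1)$, so $n$ is odd. Of
the $n-1$ values of $s$, the values $1$ and $n-1$ give the paths already
counted as $(a,b)=(0,\frac{n-1}{2})$ and $(\frac{n-1}{2},0)$. This leaves
$n-3$ further paths, as required.

For the upper bounds we partition the $n!/2$ paths into classes whose members
are pairwise in conflict. For odd $n$, a class consists of the $n$ Hamiltonian
paths in a Hamiltonian cycle. For even $n\geq6$, a class consists of the four
paths obtained from any one of them by swapping the two vertices at neither,
one or both of its ends. The union of these four is a pair of disjoint
triangles joined by a path, and has no even cycle. A conflict-free family
meets each class at most once.
\end{proof}

The range of $n$ is left implicit in \cite{KMS}, and Theorem~\ref{main} covers
every $n$ for which the statement is true. Indeed, for $n\leq2$ the upper
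bounds would be less than $1$. For $n=4$ the proof of the lower bound still
applies, and gives $M(4,2\Nat)\geq4>4!/8$.

\section{Related problems}

How far is the greedy bound from the truth? By Lemma~\ref{ends}, two
conflicting paths with a common endpoint differ by the reversal of a final
segment. We can rule this out by giving segments a weight that changes sign
under reversal, and keeping only the paths whose final segments have positive
weight. Their proportion is given by a classical formula of Sparre Andersen
\cite{SA} (see also \cite[Chapter XII]{F}), whose standard proof we recall
along the way.

\begin{prop}\label{walk}
With $k=\lfloor (n-1)/2\rfloor$,
$$M(n,2\Nat)\geq\frac{1}{4^k}\binom{2k}{k}(n-1)!
\geq\frac{(n-1)!}{\sqrt{2n}}.$$
\end{prop}

\begin{proof}
For all vertices $u<v$ choose $w(u,v)$ independently and uniformly from
$[-1,1]$, and put $w(v,u)=-w(u,v)$. For each of the $(n-1)!$ paths
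$H=(v_1,\dots,v_n)$ with $v_1=1$, let
$$S_j(H)=\sum_{i=0}^{j-1}w(v_{n-2i},v_{n-2i-1})\qquad(0\leq j\leq k).$$
Call $H$ \emph{positive} if $S_1(H),\dots,S_k(H)$ are all positive.

Suppose that two distinct paths $H$ and $H'$ starting at $1$ are in conflict.
By Lemma~\ref{ends} with $s=1$, the path $H'$ arises by reversing the last
$\ell$ vertices of $H$, where $2\leq\ell\leq n-1$. Its edge
$\{v_{n-\ell},v_n\}$ closes a cycle of length $\ell+1$ with $H$, so $\ell=2j$
with $1\leq j\leq k$. But then $S_j(H')=-S_j(H)$. Hence the positive paths
form a conflict-free family.

For fixed $H$, the sequence $S_0,S_1,\dots,S_k$ is a random walk with
independent steps uniform in $[-1,1]$. Let $p_j$ be the probability that such
a walk is positive after each of its first $j$ steps, with $p_0=1$. The
expected number of positive paths is $p_k(n-1)!$, so some choice of $w$ gives
at least this many.

It remains to compute $p_k$. Almost surely the walk has a unique minimum. This
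occurs at time $j$ exactly when the walk stays above $S_j$ both backwards and
forwards from time $j$. These two events are independent and, the steps being
symmetric, have probabilities $p_j$ and $p_{k-j}$. Thus
$\sum_{j=0}^kp_jp_{k-j}=1$ for every $k\geq0$, which means that
$\sum_kp_kz^k=(1-z)^{-1/2}$. Hence $p_k=4^{-k}\binom{2k}{k}$. Finally,
$$p_k^2=\frac14\prod_{i=2}^k\Big(\frac{2i-1}{2i}\Big)^2
\geq\frac14\prod_{i=2}^k\frac{i-1}{i}=\frac1{4k}\geq\frac1{2n}.$$
\end{proof}

For odd $n$, the bound of Proposition~\ref{walk} is within a factor
$\sqrt{n/2}$ of the upper bound in Theorem~\ref{main}. We do not know the
order of magnitude of $M(n,2\Nat)$ for either parity of $n$, nor whether
$M(n,2\Nat)=o(n!)$ for even $n$.

\end{document}
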